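\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Lowering entropy over subsets directly]{Lowering topological
entropy over subsets by a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a homeomorphism $T$ of a compact metric space $X$, write $h(T,K)$
for the covering entropy and $h^B(T,K)$ for the dimensional entropy of
$K\subseteq X$. Using the relative Sinai Theorem, Huang, Ye and Zhang
proved that every $0\le h\le h(T,X)$ is the common value of these two
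entropies on some compact set.

A short proof of their theorem is given here, for finite and infinite
entropy at once. The required set is built as a homogeneous Cantor
set, using only the variational principle, the Birkhoff Ergodic
Theorem and the basic rules for conditional entropy.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Huang, Ye and
Zhang in \cite{HYZ2}.

In what follows a {\it topological dynamical system} (t.d.s.) is a
pair $(X,T)$, where $T$ is a homeomorphism of a non-empty compact
metric space $X$. Bowen attached two entropies to a set $K\subseteq
X$, the covering entropy $h(T,K)$ \cite{B1} and the dimensional
entropy $h^B(T,K)$ \cite{B2}. In the terminology of \cite{HYZ1,HYZ2},
the system is
\begin{enumerate}
\item {\it lowerable} if $h(T,\cdot)$ takes every value in
$[0,h(T,X)]$ on closed sets;
\item D-{\it lowerable} if $h^B(T,\cdot)$ takes every value in
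$[0,h(T,X)]$.
\end{enumerate}
Both properties were established for systems of finite entropy in
\cite{HYZ1}, and for all systems in \cite[Section 4]{HYZ2}, in the
following strong form:
\begin{center}
{\it Whenever $0\le h\le h(T,X)$, some compact $K_h\subseteq X$\\
satisfies $h(T,K_h)=h^B(T,K_h)=h$.}
\end{center}

The proof in \cite{HYZ2} starts from an ergodic measure and has two
parts. First, Rokhlin's generator theorem and infinitely many
applications of the relative Sinai Theorem \cite{Orn,OW,Th} produce a
measurable factor over which the relative entropy is exactly $h$.
Then $K_h$ is found by \cite[Lemma 4.3]{HYZ1}, which depends on the
disintegration over that factor and on a conditional
Shannon--McMillan--Breiman Theorem.

More recently, Wang extended the finite entropy case to amenable group
actions \cite{W1}. In \cite{W2} Wang also showed, by thinning trees of
names, that in a system of finite entropy the covering entropy can be
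lowered inside every compact set. Finiteness is essential there: in
general a compact set of infinite entropy may have only compact
subsets of entropy $0$ or $+\infty$ (see \cite[Section 3]{HYZ2} and
\cite{W2}). For systems of infinite entropy we know of no proof of the
above theorem except the original one. This suggests

\begin{ques}\label{q1}
Can the sets $K_h$ be constructed in an arbitrary t.d.s. by elementary
means, without first producing a factor?
\end{ques}

We show that they can (Theorem \ref{main}). Choose times
$n_0<n_1<\cdots$ with $n_{j+1}/n_j\to1$. At stage $j$ we have finitely
many sets, each of which stays very small up to time $n_j$. Inside
each of them we keep exactly $\lceil e^{h(n_{j+1}-n_j)}\rceil$ smaller
sets, any two of which move a fixed distance apart before time
$n_{j+1}$. Both entropies of the limit set are then equal to $h$ by
counting. Since the exact value comes from discarding surplus sets,
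the measure is needed only for an inequality, which says that there
are enough sets to choose from (Lemma \ref{ball}). No form of the
Sinai Theorem or of the Shannon--McMillan--Breiman Theorem is used,
and neither are generators, disintegrations or any result of
\cite{HYZ1,HYZ2}.

The individual tools have classical sources. Lemma \ref{delay} is a
known lemma behind the Pinsker formula (see \cite[\S 7]{Rok}); its
short proof is included. The idea of letting finer partitions enter
with longer delays comes from the Rokhlin--Sinai theory of invariant
partitions \cite[\S 12]{Rok}, and was used in topological dynamics by
Blanchard, Host and Ruette \cite{BHR}. Lemma \ref{ball} is a
conditional variant of one half of the Brin--Katok formula \cite{BK},
and it borrows a partition from Misiurewicz's proof of the variational
principle \cite[Theorem 8.6]{Wa}. Lemma \ref{cantor} is the usual mass
distribution computation for Moran sets \cite[Chapter 4]{Fal}; for
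dynamical Moran sets built from specification see for example
\cite{FLP}. Our contribution is to combine these tools so as to obtain
such a set in every system.

Section 2 fixes the notation and lists the facts taken for granted.
Section 3 estimates the proportion of an atom that one Bowen ball can
occupy. In Section 4 the sets $K_h$ are constructed.

\section{Preliminary}

Fix a t.d.s. $(X,T)$ with metric $d$. For $n\in\N$ put
$$d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy),\qquad
B_n(y,\ep)=\{x\in X: d_n(x,y)\le\ep\},$$
and write $\diam_n$ for the diameter with respect to $d_n$. A set is
{\it $(n,\ep)$-separated} if $d_n(x,y)>\ep$ for any two distinct
points $x,y$ of it. All open covers are finite, and all partitions are
finite and Borel. For a cover or partition $\U$, let $\|\U\|$ be the
largest diameter of its members and let
$\U_m^n=\bigvee_{i=m}^nT^{-i}\U$, which means $\{X\}$ if $n<m$. We
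write $\beta\succeq\alpha$ when $\beta$ refines $\alpha$.

\subsection{Covering entropy and dimensional entropy}

Let $K\subseteq X$ be non-empty, and let $N(\U,K)$ be the least number
of members of $\U$ that cover $K$. The {\it covering entropy} of $K$
is
$$h(T,K)=\sup_{\U}\limsup_{n\to+\infty}\frac1n\log N(\U_0^{n-1},K),$$
where $\U$ ranges over the open covers of $X$.

For $E\subseteq X$ let $n_{T,\U}(E)\in[0,+\infty]$ be the supremum of
the integers $n\ge0$ such that $E$ lies in a member of $\U_0^{n-1}$.
For $\lambda>0$ put
$$m_{T,\U}(K,\lambda)=\lim_{k\to+\infty}\ \inf_{\mathcal E}
\sum_{E\in\mathcal E}e^{-\lambda n_{T,\U}(E)},$$
where $\mathcal E$ ranges over the countable covers of $K$ by sets $E$
with $n_{T,\U}(E)\ge k$. The {\it dimensional entropy} of $K$ is
$$h^B(T,K)=\sup_{\U}\ \inf\{\lambda>0: m_{T,\U}(K,\lambda)=0\}.$$
One has
\begin{equation}\label{bowen}
0\le h^B(T,K)\le h(T,K)\quad\text{and}\quad h^B(T,X)=h(T,X).
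\end{equation}
The inequality is seen by taking $\mathcal E\subseteq\U_0^{k-1}$. The
equality is \cite[Proposition 1]{B2}, and is needed only for the
endpoint $h=h(T,X)$.

\subsection{Measure-theoretic entropy}

Let $\mathcal M^e(X,T)$ be the set of ergodic $T$-invariant Borel
probability measures, and let $\mu\in\mathcal M^e(X,T)$. For a
partition $\alpha$ and a $\sigma$-algebra $\F$ of Borel sets put
$$I_\mu(\alpha|\F)=-\sum_{C\in\alpha}1_C\log\E_\mu(1_C|\F),\qquad
H_\mu(\alpha|\F)=\int I_\mu(\alpha|\F)\,d\mu.$$
We omit $\F$ when it is trivial. On $C\in\alpha$ the function
$e^{I_\mu(\alpha|\F)}$ equals $1/\E_\mu(1_C|\F)$, so
\begin{equation}\label{info}
\E_\mu\big(1_C\,e^{I_\mu(\alpha|\F)}\,\big|\,\F\big)\le1.
\end{equation}
Let $\alpha_{-\infty}^n$ be the $\sigma$-algebra generated by the
partitions $T^{-i}\alpha$, $i\le n$, and let
$h_\mu(T,\alpha)=\lim_{p}\frac1pH_\mu(\alpha_0^{p-1})$. Besides the
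chain rule and the monotonicity of conditional entropy, we use the
standard relations (see \cite[Chapter 4]{Wa})
\begin{equation}\label{basic}
\begin{gathered}
H_\mu(\alpha_0^{p-1}|\alpha_{-\infty}^{-1})=p\,h_\mu(T,\alpha),\\
h_\mu(T,\alpha')\le h_\mu(T,\alpha)+H_\mu(\alpha'|\alpha).
\end{gathered}
\end{equation}
Finally, put $h_\mu(T,X)=\sup_\alpha h_\mu(T,\alpha)$. The variational
principle \cite[Corollary 8.6.1]{Wa} says that $h(T,X)$ is the
supremum of $h_\mu(T,X)$ over $\mu\in\mathcal M^e(X,T)$.

\section{A conditional estimate for Bowen balls}

In this section we show that, at one fixed scale $\ep$, orbits keep
separating at rate at least $h$ after time $n$, however finely they
have been specified before time $n$. The reason is that the remote
past of a fine partition does not help to predict a coarse one.

\begin{lem}\label{delay}
Let $\mu\in\mathcal M^e(X,T)$ and let $\beta\succeq\alpha$ be
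partitions. Then
$$\sup_{m\ge0}H_\mu(\alpha|\alpha_{-\infty}^{-1}\vee
\beta_{-\infty}^{-m-1})\ge h_\mu(T,\alpha).$$
\end{lem}

\begin{proof}
By invariance, the relation $\beta\succeq\alpha$, the chain rule and
\eqref{basic},
\begin{align*}
\sum_{m=0}^{p-1}H_\mu(\alpha|\alpha_{-\infty}^{-1}\vee
\beta_{-\infty}^{-m-1})
&=\sum_{m=0}^{p-1}H_\mu(T^{-m}\alpha|\alpha_0^{m-1}\vee
\beta_{-\infty}^{-1})\\
&=H_\mu(\alpha_0^{p-1}|\beta_{-\infty}^{-1})\\
&\ge H_\mu(\beta_0^{p-1}|\beta_{-\infty}^{-1})
-H_\mu(\beta_0^{p-1}|\alpha_0^{p-1})\\
&=p\,h_\mu(T,\beta)-H_\mu(\beta_0^{p-1})+H_\mu(\alpha_0^{p-1}).
\end{align*}
Divide by $p$ and let $p\to+\infty$. The two terms involving $\beta$
cancel.
\end{proof}

In the next lemma $h_\mu(T,X)$ may be infinite. What matters is that
$\ep$ does not depend on $\beta$.

\begin{lem}\label{ball}
Let $\mu\in\mathcal M^e(X,T)$ and $0<h<h_\mu(T,X)$. There is $\ep>0$
with the following property. For every partition $\beta$ and every
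$k\in\N$ there are $L\in\N$ and a Borel set $G$ with
$\mu(G)>1-4^{-k}$ such that
\begin{equation}\label{key}
\mu\big(G\cap A\cap B_N(y,\ep)\big)\le N^{-2}e^{-h(N-n)}\mu(A)
\end{equation}
whenever $n\ge L$, $N=n+\lceil n/k\rceil$, $A\in\beta_0^{n-1}$ and
$y\in X$.
\end{lem}

\begin{proof}
Take a partition $\alpha'=\{D_1,\dots,D_r\}$ with $h_\mu(T,\alpha')>h$
and compact sets $C_a\subseteq D_a$, $1\le a\le r$. Put
$$C_0=X\setminus\bigcup_{a=1}^rC_a,\qquad
\alpha=\{C_0,C_1,\dots,C_r\},\qquad \gamma=\{C_0,X\setminus C_0\}.$$
By regularity $\mu(C_0)$ can be made arbitrarily small, and then so
are $H_\mu(\gamma)$ and $H_\mu(\alpha'|\alpha)\le\mu(C_0)\log r$. In
view of \eqref{basic} we may therefore arrange that
$h_\mu(T,\alpha)-H_\mu(\gamma)>h$. Choose $\ep>0$ so that no closed
ball of radius $\ep$ meets two of the disjoint compact sets
$C_1,\dots,C_r$.

Now let $\beta$ and $k$ be given. Both sides of \eqref{key} are
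additive in $A$, so we may assume $\beta\succeq\alpha$. By Lemma
\ref{delay} there is $m\ge0$ such that, with
$$\F_i=\alpha_{-\infty}^{i-1}\vee\beta_{-\infty}^{i-m-1}
\quad\text{and}\quad f=I_\mu(\alpha|\F_0)-I_\mu(\gamma)\in L^1(\mu),$$
one has $\int f\,d\mu>h$. The $\sigma$-algebras $\F_i=T^{-i}\F_0$
increase with $i$, and $f$ is $\F_1$-measurable. The function
$e^{-I_\mu(\gamma)}$ equals $\mu(C_0)$ on $C_0$ and $1-\mu(C_0)$
elsewhere, so \eqref{info} gives, for $1\le a\le r$,
\begin{equation}\label{step}
\E_\mu(1_{C_0\cup C_a}\,e^f\,|\,\F_0)\le\mu(C_0)+(1-\mu(C_0))=1.
\end{equation}

Let $y\in X$. For each $i\ge0$ the closed $\ep$-ball about $T^iy$ lies
in $C_0\cup C_{a_i}$ for some $1\le a_i\le r$. The function
$g_i=(1_{C_0\cup C_{a_i}}e^f)\circ T^i$ is non-negative and
$\F_{i+1}$-measurable, and $\E_\mu(g_i|\F_i)\le1$ by \eqref{step}.
Every $A\in\beta_0^{n-1}$ belongs to $\F_{n+m}$. Hence for $N>n+m$,
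\begin{equation}\label{product}
\int_{A\cap B_N(y,\ep)}\exp\Big(\sum_{i=n+m}^{N-1}f\circ T^i\Big)d\mu
\le\int_A\ \prod_{i=n+m}^{N-1}g_i\,d\mu\le\mu(A),
\end{equation}
where the last step removes the factors one at a time by conditioning
on $\F_{N-1},\dots,\F_{n+m}$.

Finally take $N=n+\lceil n/k\rceil\le2n$. The sum in \eqref{product}
is a difference of two ergodic sums, so by the Birkhoff Ergodic
Theorem it equals $(N-n)\int f\,d\mu+o(n)$ at almost every point.
Since $\int f\,d\mu>h$ and $N-n\ge n/k$, almost every $x$ satisfies
\begin{equation}\label{window}
\sum_{i=n+m}^{N-1}f(T^ix)\ge h(N-n)+2\log N
\end{equation}
for all large $n$. Choose $L>km$ so large that the set $G$ of points
satisfying \eqref{window} for all $n\ge L$ has measure greater than
$1-4^{-k}$. Then \eqref{key} follows from \eqref{product} and
\eqref{window}.
\end{proof}

\section{A positive answer to Question \ref{q1}}

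We first compute the entropies of a homogeneous Cantor set, and then
use Lemma \ref{ball} to find such a set in $X$.

\begin{lem}\label{cantor}
Let $h,\delta\in(0,+\infty)$, let $n_0<n_1<\cdots$ be positive
integers, and let $\A_0,\A_1,\dots$ be finite families of non-empty
subsets of $X$. Suppose that
\begin{enumerate}
\item $n_{j+1}/n_j\to1$ and $n_{j+1}-n_j\to+\infty$;
\item $\max_{A\in\A_j}\diam_{n_j}(A)\to0$;
\item $\A_0$ has one member, and $\A_{j+1}$ is obtained by replacing
each $A\in\A_j$ with $\lceil e^{h(n_{j+1}-n_j)}\rceil$ subsets of $A$,
any two of which are at $d_{n_{j+1}}$-distance at least $\delta$.
\end{enumerate}
Then the compact set $K=\bigcap_{j\ge0}\bigcup_{A\in\A_j}\overline A$
satisfies $h(T,K)=h^B(T,K)=h$.
\end{lem}

\begin{proof}
By (3) and induction, the closures of distinct members of $\A_j$ are
at $d_{n_j}$-distance at least $\delta$, and $R_j=\#\A_j$ satisfies
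$$0\le\log R_j-h(n_j-n_0)\le j\log2.$$
By (1) we have $j/n_j\to0$, and so
\begin{equation}\label{growth}
\lim_{j\to+\infty}\frac{\log R_j}{n_{j-1}}
=\lim_{j\to+\infty}\frac{\log R_j}{n_{j+1}}=h.
\end{equation}

Let $\U$ be an open cover. As $\U$ has a Lebesgue number, (2) shows
that for large $j$ each $\overline A$ with $A\in\A_j$ lies in a member
of $\U_0^{n_j-1}$. Thus $N(\U_0^{n-1},K)\le R_j$ for
$n_{j-1}<n\le n_j$, and \eqref{growth} gives $h(T,K)\le h$.

For the lower bound, place mass $1/R_j$ at one point of each member of
$\A_j$, and let $\nu$ be a weak$^*$ limit point of these probability
measures. For each $j$ the $R_j$ disjoint closed sets $\overline A$,
$A\in\A_j$, have $\nu$-measure at least $1/R_j$, hence exactly
$1/R_j$. In particular $\nu(K)=1$. Fix an open cover $\U$ with
$\|\U\|<\delta$. If $n_{T,\U}(E)\ge n_j$, then
$\diam_{n_j}(\overline E)<\delta$, so $\overline E$ meets at most one
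of these sets and $\nu(\overline E)\le1/R_j$.

Let $0<\lambda<h$. By \eqref{growth} there is $J$ with
$R_j\ge e^{\lambda n_{j+1}}$ for all $j\ge J$. Consequently
$$\nu(\overline E)\le e^{-\lambda n_{T,\U}(E)}\quad
\text{whenever } n_{T,\U}(E)\ge n_J.$$
(Take $j$ with $n_j\le n_{T,\U}(E)<n_{j+1}$, or let $j\to+\infty$ if
$n_{T,\U}(E)$ is infinite.) Summing over a cover of $K$ gives
$m_{T,\U}(K,\lambda)\ge1$. Hence $h^B(T,K)\ge h$, and \eqref{bowen}
completes the proof.
\end{proof}

We are ready to prove the theorem of Huang, Ye and Zhang.

\begin{thm}\label{main}
Let $(X,T)$ be a t.d.s. and $0\le h\le h(T,X)\le+\infty$. Then some
non-empty compact $K_h\subseteq X$ satisfies
$h(T,K_h)=h^B(T,K_h)=h$. In particular, $(X,T)$ is both lowerable and
D-lowerable.
\end{thm}

\begin{proof}
By \eqref{bowen}, a single point serves for $h=0$ and $X$ serves for
$h=h(T,X)$. Let $0<h<h(T,X)$. The variational principle gives
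$\mu\in\mathcal M^e(X,T)$ with $h_\mu(T,X)>h$. Let $\ep$ be as in
Lemma \ref{ball}.

Take partitions $\beta_1\preceq\beta_2\preceq\cdots$ with
$\|\beta_k\|\le\ep/(4k)$, and let $L_k$ and $G_k$ be given by Lemma
\ref{ball} for $\beta_k$ and $k$. Enlarging the $L_k$, we may assume
that they increase strictly and that $L_k\ge2k^2$. The set
$G=\bigcap_kG_k$ has $\mu(G)>1/2$. Starting from $n_0=L_1$, define
$$k_j=\max\{k: L_k\le n_j\},\qquad
n_{j+1}=n_j+\lceil n_j/k_j\rceil,\qquad
\xi_j=(\beta_{k_j})_0^{n_j-1}.$$
The sequence $k_j$ is non-decreasing and unbounded, and
$n_j/k_j\ge k_j$. So condition (1) of Lemma \ref{cantor} holds,
$\xi_{j+1}\succeq\xi_j$, and for all $A\in\xi_j$ and $y\in X$,
\begin{gather}
\diam_{n_j}(A)\le\ep/(4k_j),\label{small}\\
\mu\big(G\cap A\cap B_{n_{j+1}}(y,\ep)\big)
\le n_{j+1}^{-2}\,e^{-h(n_{j+1}-n_j)}\mu(A).\label{thin}
\end{gather}

Call an atom $A$ of $\xi_j$ {\it heavy} if $\mu(G\cap A)>\mu(A)/n_j$.
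Heavy atoms have positive measure, and $\xi_0$ has a heavy atom
because $\mu(G)>1/2\ge1/n_0$.

Let $A$ be a heavy atom of $\xi_j$, and let $A^*$ be the union of the
heavy atoms of $\xi_{j+1}$ contained in $A$. The remaining atoms give
$\mu(G\cap(A\setminus A^*))\le\mu(A)/n_{j+1}$, so
$$\mu(G\cap A^*)>\Big(\frac1{n_j}-\frac1{n_{j+1}}\Big)\mu(A)
\ge n_{j+1}^{-2}\,\mu(A).$$
Take a maximal $(n_{j+1},\ep)$-separated subset $F$ of $A^*$. The
balls $B_{n_{j+1}}(y,\ep)$, $y\in F$, cover $A^*$, so \eqref{thin}
forces $\#F>e^{h(n_{j+1}-n_j)}$. The atoms of $\xi_{j+1}$ containing
the points of $F$ are heavy and lie in $A$. By \eqref{small}, those
containing two distinct points of $F$ are at $d_{n_{j+1}}$-distance at
least $\ep/2$. Keep exactly $\lceil e^{h(n_{j+1}-n_j)}\rceil$ of them.

Start with one heavy atom of $\xi_0$, and repeat this selection inside
every atom that is kept. The resulting families $\A_j\subseteq\xi_j$
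satisfy condition (3) of Lemma \ref{cantor} with $\delta=\ep/2$, and
they satisfy condition (2) by \eqref{small}. That lemma now provides
$K_h$.
\end{proof}

\begin{rem}
The entropies $h_\mu(T,\beta_k)$ may tend to infinity. This causes no
difficulty, because each of them is finite and cancels in Lemma
\ref{delay}, while the upper bound for $h(T,K_h)$ counts only the
atoms that were kept.
\end{rem}

\end{document}
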